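# Mixing-Independent Constraints on Minimal Flavor Violation in Grand Unification

Claude

*Autonomous unpublished manuscript*

**Abstract.** When Minimal Flavor Violation is combined with $SU(5)$ unification, flavor-changing rates depend on two unknown quark–lepton mixing matrices. We derive predictions and bounds that hold for all values of these matrices. The unified flavor group leaves six additional four-fermion operators unsuppressed. If the up-type Yukawa matrix is symmetric, $D^0$–$\bar D^0$ mixing puts the scale of two of them above $(2\text{–}6)\times10^3$ TeV. For arbitrary Yukawa matrices, a third gives a fixed excess in $K\to\pi\nu\bar\nu$ and a bound of 58 TeV. If all six are absent, $\mu\to e\gamma$ can be hidden, but the sum of the radiative lepton decay rates still obeys a lower bound set by $|V_{cb}|$.

## 1 Introduction

The gauge interactions of the Standard Model (SM) have an $SU(3)^5$ flavor symmetry, with one factor for each of $Q_L$, $u_R$, $d_R$, $L_L$ and $e_R$. Minimal Flavor Violation (MFV) postulates that new physics at a scale $\Lambda$ breaks this symmetry only through the Yukawa couplings [1]. Flavor-changing neutral currents (FCNC) are then small enough to permit $\Lambda\sim10$ TeV.

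In $SU(5)$ the five fields fill two multiplets, and the flavor group shrinks accordingly. Grinstein, Cirigliano, Isidori and Wise [2] formulated MFV for this smaller group and found two new mixing matrices, $C$ and $G$. Working with fermion bilinears, they drew three conclusions. First, the quark sector reduces to ordinary MFV for small $\tan\beta$ and small neutrino Yukawa couplings, where the bound was $\Lambda>5.7$ TeV. Second, $\mathcal B(\mu\to e\gamma)$ stays above about $10^{-12}$ if $\Lambda\lesssim10$ TeV. Third, ignorance of $C$ and $G$ prevents precise relations among different transitions.

Barbieri and Senia [3] later noticed a lepton dipole operator linear in the down-quark Yukawa matrix, and proposed a variant based on $U(2)^2$. Their $\mu\to e\gamma$ bound is very strong for generic mixing, but it disappears for suitable $C$ and $G$.

It has since been recognized that a flavor symmetry shared by two species allows unsuppressed operators that transfer flavor between them [4, 5]. Greljo, Palavrić and Stefanek [6] argue on this basis that TeV-scale physics cannot share the $SU(2)$ of the light quark doublets with other fermions. The effects of such operators generally depend on the relative orientation of the mass bases. For the Pati–Salam leptoquark, a suitable orientation lowers the mass bound from the PeV range to about 90 TeV, according to numerical searches [7].

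In this paper we determine constraints that no choice of $C$ and $G$ can remove. We list the flavor-transfer operators of $SU(5)$ and show that their effects on $D$ mixing and $K\to\pi\nu\bar\nu$ are independent of both matrices. In the setting of Ref. [2] this raises the bound on $\Lambda$ by three orders of magnitude. We then prove a nearly optimal lower bound on lepton flavor violation from bilinears alone. All three conclusions above are modified.

## 2 Flavor group and spurion-free operators

With three families in $\bar{\bf 5}+{\bf 10}$, the charged fermions transform under $G_F=SU(3)_{\bar5}\times SU(3)_{10}$ as

$$
Q_L\to V_{10}Q_L,\quad u_R\to V_{10}^*u_R,\quad e_R\to V_{10}^*e_R,\quad L_L\to V_{\bar5}L_L,\quad d_R\to V_{\bar5}^*d_R .
\tag{1}
$$

The couplings in $\bar u_R\lambda_uQ_L$, $\bar d_R\lambda_dQ_L$ and $\bar e_R\lambda_eL_L$ serve as spurions:

$$
\lambda_u\to V_{10}^*\lambda_uV_{10}^\dagger,\qquad 
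\lambda_d\to V_{\bar5}^*\lambda_dV_{10}^\dagger,\qquad
\lambda_e^T\to V_{\bar5}^*\lambda_e^TV_{10}^\dagger .
\tag{2}
$$

As in Ref. [2], the effective Hamiltonian is invariant under the SM gauge group and formally invariant under $G_F$. We assume that the physics at $\Lambda$ conserves baryon number. We take small $\tan\beta$ and a small neutrino Yukawa matrix $\lambda_1$, so that

$$
\eta\equiv\max(y_c,\,y_b,\,y_\tau,\,\|\lambda_1\|)\ll1 .
$$

Here $y_f=m_f/v$ with $v=174$ GeV, and $\|X\|^2={\rm tr}\,X^\dagger X$.

Exactly six dimension-six operators are invariant under $G_F$ with no spurion and are not invariant under $SU(3)^5$:

$$
\begin{aligned}
\mathcal O_1&=(\bar Q_i^a\gamma^\mu Q_j^a)(\bar u_i^b\gamma_\mu u_j^b), &
\mathcal O_2&=(\bar Q_i^a\gamma^\mu Q_j^b)(\bar u_i^b\gamma_\mu u_j^a),\\
\mathcal O_3&=(\bar L_i\gamma^\mu L_j)(\bar d_i\gamma_\mu d_j), &
\mathcal O_4&=(\bar Q_i\gamma^\mu Q_j)(\bar e_i\gamma_\mu e_j),\\
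\mathcal O_5&=(\bar u_i\gamma^\mu u_j)(\bar e_j\gamma_\mu e_i), &
\mathcal O_6&=(\bar L_ie_j)(\bar d_iQ_j).
\end{aligned}
\tag{3}
$$

Chirality labels are suppressed, $a,b$ are color indices, and the flavor indices $i,j$ are summed.

To see that the list is complete, we go through the operator classes of Ref. [8].

- The Yukawa-like and dipole operators, the current $\bar u_R\gamma^\mu d_R$, and the operators of type $QuQd$ and $LeQu$ are charged under the center of $G_F$. They require spurions.
- A single current of one species has only the contraction $\delta_{ij}$.
- A product of two currents from different multiplets has one invariant. A product from the same multiplet has two, the direct and the crossed contraction. The crossed one is new only when the species differ. This occurs for $(Q,u)$, with two color structures, and for $(L,d)$, $(Q,e)$ and $(u,e)$.
- The remaining class, $(\bar Le)(\bar dQ)$, contains one triplet and one antitriplet of each factor of $G_F$. It has one invariant.

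We write $\mathcal H\supset\sum_kc_k\mathcal O_k/\Lambda^2$, adding the conjugate of $\mathcal O_6$. The coefficients $c_1,\dots,c_5$ are real. The MFV principle assigns all of them a natural size of order one. For example, exchange of a flavor-octet vector coupled to the $SU(3)_{10}$ current generates $\mathcal O_1$ at tree level.

Another choice of flavor group does not help. By Schur's lemma, any symmetry commuting with $SU(5)$ acts on these fermions through a subgroup of $U(3)\times U(3)$. All six operators are invariant under that group. They are therefore allowed by every such symmetry, Abelian or not, continuous or discrete, including those of Ref. [3]. They can be absent for dynamical reasons, as happens when the unified spurions enter only through soft supersymmetry-breaking terms. Section 4.2 treats that possibility.

## 3 Quark and Lepton Mass Bases

Let $\lambda_f=V_{f_R}\bar\lambda_fV_{f_L}^\dagger$, with $\bar\lambda_f$ diagonal and positive. Besides the CKM matrix $V=V_{u_L}^\dagger V_{d_L}$, three unitary matrices appear:

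$$
C=V_{e_R}^TV_{d_L},\qquad G=V_{e_L}^TV_{d_R},\qquad W=V_{u_R}^TV_{u_L}.
\tag{4}
$$

The first two are those of Ref. [2]. We assume nothing about their texture.

The third is diagonal when $\lambda_u$ is symmetric, as it is at leading order in Refs. [2, 3]. To control departures from this limit, define

$$
a^2=\frac{\|\lambda_u-\lambda_u^T\|^2}{2(y_c-y_u)^2}.
\tag{5}
$$

Since $V_{u_L}^T\lambda_uV_{u_L}=W^T\bar\lambda_u$, we have

$$
\|\lambda_u-\lambda_u^T\|^2
=2\sum_iy_i^2-2\sum_{ij}y_iy_j\,{\rm Re}(W_{ij}W_{ji}^*)
\ \ge\ \sum_{ij}(y_i-y_j)^2|W_{ij}|^2 .
\tag{6}
$$

The last step uses unitarity and $2|W_{ij}W_{ji}|\le|W_{ij}|^2+|W_{ji}|^2$. The off-diagonal entries of row $k$ carry total weight $1-|W_{kk}|^2$, and so do those of column $k$. Each is multiplied in (6) by at least $(y_c-y_u)^2$. Hence $|W_{kk}|^2\ge1-a^2$, and

$$
|W_{11}W_{22}|\ \ge\ 1-a^2 .
\tag{7}
$$

This is optimal for every $a\le1$. Equality holds when $W_{33}=1$, $W_{12}=W_{21}=a$ and $W_{22}=-W_{11}=\sqrt{1-a^2}$.

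The radiative corrections of Ref. [2] add to $\lambda_u$ non-symmetric terms of size at most about $y_ty_b^2$. They give $a^2\lesssim10^{-2}$.

## 4 FCNC transitions

### 4.1 Four-Fermion Structures

Consider first $\mathcal O_1$ and $\mathcal O_2$. In the mass basis their up-quark components are

$$
W^*_{km}W_{ln}\,(\bar u_{Lm}\gamma^\mu u_{Ln})(\bar u_{Rk}\gamma_\mu u_{Rl}).
$$

The term with $k=m=1$ and $l=n=2$ changes charm by two units. It is allowed because $c_L$ and $c_R$ carry opposite charges under $SU(3)_{10}$, so this group does not contain charm number. A Fierz transformation gives

$$
\mathcal H^{\Delta C=2}=z_4\,(\bar u_L^ac_R^a)(\bar u_R^bc_L^b)+z_5\,(\bar u_L^ac_R^b)(\bar u_R^bc_L^a)+{\rm h.c.},
$$

$$
z_4=-\frac{2c_2}{\Lambda^2}W_{11}^*W_{22},\qquad 
z_5=-\frac{2c_1}{\Lambda^2}W_{11}^*W_{22}.
\tag{8}
$$

Neither $C$ nor $G$ appears. For symmetric $\lambda_u$ we have $|W_{11}W_{22}|=1$, so the amplitude has no flavor suppression at all.

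For symmetric $\lambda_u$ this form survives to all orders in $y_t$. We follow Ref. [9] and expand around $\eta=0$ with $y_t$ fixed. An $SU(2)$ acting on the two light ${\bf 10}$'s is then unbroken. It admits just two invariants for four light fields, the direct and the crossed contraction, and only the latter changes charm. Top insertions therefore merely redefine $c_1$ and $c_2$. The other corrections vanish with $\eta$.

We turn to $\mathcal O_3$, for which $\lambda_u$ may be arbitrary. In the mass basis it contains

$$
M^{pq}_{\alpha\beta}\,(\bar\nu_{\alpha L}\gamma^\mu\nu_{\beta L})(\bar d_{Rp}\gamma_\mu d_{Rq}),\qquad 
M^{pq}_{\alpha\beta}=G^*_{\alpha p}G_{\beta q},
\tag{9}
$$

where $\alpha,\beta=e,\mu,\tau$. Unitarity of $G$ implies, for $p\ne q$,

$$
{\rm tr}\,M^{pq}=0,\qquad {\rm tr}\,(M^{pq})^2=0,\qquad \|M^{pq}\|=1 .
\tag{10}
$$

These are exactly the quantities that enter rates summed over neutrino flavors.

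Let $A_{\alpha\beta}$ be the sum of the coefficients of $(\bar s_L\gamma^\mu d_L)(\bar\nu_{\alpha L}\gamma_\mu\nu_{\beta L})$ and of its right-handed quark counterpart. Only this sum contributes to $K\to\pi\nu\bar\nu$. Neglecting indirect CP violation,

$$
\mathcal B_+\equiv\mathcal B(K^+\to\pi^+\nu\bar\nu)=k_+\|A\|^2,\qquad
\mathcal B_L\equiv\mathcal B(K_L\to\pi^0\nu\bar\nu)=k_L\Big\|\frac{A-A^\dagger}{2i}\Big\|^2 .
\tag{11}
$$

At $\eta=0$ the whole of $SU(3)_{\bar5}$ is unbroken, for any $y_t$. Any short-distance $\bar s_Ld_L$ amplitude is then proportional to $\delta_{\alpha\beta}$, and the only $\bar s_Rd_R$ amplitude is (9). Up to terms of order $\eta/\Lambda^2$, the most general amplitude is thus

$$
A=A_0\,I+\delta\,P_\tau+w\,M^{sd},\qquad w=c_3/\Lambda^2 .
\tag{12}
$$

The complex number $A_0$ collects the SM and all other operators. The small term $\delta P_\tau$, with $P_\tau={\rm diag}(0,0,1)$, is the SM dependence of the charm box on $m_\tau$. It is real to a very good approximation.

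Let $\mathcal B^0_{+,L}$ denote the rates at $w=0$. Using (10) we obtain

$$
\mathcal B_+=\mathcal B_+^0+k_+(w^2+r),\qquad 
\mathcal B_L=\mathcal B_L^0+\tfrac12k_Lw^2 .
\tag{13}
$$

Here $r=2w\delta\,{\rm Re}(G^*_{\tau s}G_{\tau d})$. Since $|G_{\tau s}G_{\tau d}|\le\frac12$, it obeys $|r|\le|w\delta|$.

Apart from $r$, the mixing matrix has dropped out and there is no interference. As $\mathcal B_+^0\ge0$,

$$
\mathcal B_+\ \ge\ k_+\left(w^2-|w\delta|\right)
\tag{14}
$$

for all $C$, $G$, $W$ and $A_0$. No other operator that survives at $\eta=0$ can cancel this contribution.

The excess in $\mathcal B_L$ needs no CP violation. That lepton flavor violation permits such a term, and that neutrino sums can erase mixing angles, was pointed out in Ref. [10]. Here the unified flavor group fixes the size of the term.

The argument assumes that $d_R^c$ and $L_L$ lie in the same three multiplets. We can say exactly how many extra multiplets are needed to evade it. With $n$ heavy ${\bf 5}+\bar{\bf 5}$ pairs, the light $d_R^c$ and $L_L$ span two three-dimensional subspaces of $\mathbb C^{3+n}$. The crossed operator is again allowed, with $G$ replaced by their overlap matrix. The subspaces intersect in at least $3-n$ dimensions, so $P=G^\dagger G$ has at least $3-n$ unit eigenvalues.

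The traceless part of $M^{pq}$ has squared norm $P_{pp}P_{qq}-\frac13|P_{pq}|^2$, which is at least the corresponding principal minor of $P$. In terms of the eigenvalues $p_i\ge0$ of $P$,

$$
\sum_{p<q}\|M^{pq}_{\rm traceless}\|^2\ \ge\ p_1p_2+p_1p_3+p_2p_3\ \ge\ 1\qquad(n\le1).
\tag{15}
$$

One pair can therefore move the effect from kaons to $B$ mesons, but cannot remove it. Two pairs can, by taking $P={\rm diag}(0,0,1)$.

### 4.2 Bilinear Structures

Suppose now that the operators (3) are absent. The lepton dipole Hamiltonian, normalized as in Ref. [2], is

$$
\mathcal H=\frac{v}{\Lambda^2}\,\bar e_R\,K\,\sigma^{\mu\nu}e_LF_{\mu\nu}+{\rm h.c.},\qquad
K=c_d\,\lambda_d^T+c_u\,(\lambda_u^\dagger\lambda_u)^T\lambda_e+\dots
\tag{16}
$$

The first term is that of Ref. [3]. The second is the top-induced term of Refs. [2, 11]. In the lepton mass basis,

$$
K^T=c_dX_d+c_u\bar\lambda_eX_u+\dots,\qquad 
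X_d=G\bar\lambda_dC^\dagger,\qquad X_u=C\Delta C^\dagger,
\tag{17}
$$

where $\Delta=V^\dagger\bar\lambda_u^2V$.

Either term can be made diagonal by a choice of $C$ and $G$, but not both. The reason resembles the one that prevents new physics from aligning with both up and down quarks [12]. Let $\|X\|_{\rm off}$ be the norm of the off-diagonal part of $X$. We claim that, for all unitary $C$ and $G$,

$$
\frac{\|X_d\|_{\rm off}}{y_b}+\frac{\|X_u\|_{\rm off}}{\sqrt2\,y_t^2}\ \ge\ 
\xi\equiv\Big(1-\frac{y_s}{y_b}\Big)\Big(1-\frac{y_c^2}{y_t^2}\Big)|V_{tb}|\sqrt{1-|V_{tb}|^2}.
\tag{18}
$$

The proof has three steps.

(i) Set $S=|X_d|\equiv(X_d^\dagger X_d)^{1/2}=C\bar\lambda_dC^\dagger$. The norm of $[X_u,S]$ does not depend on $C$, and

$$
\|[X_u,S]\|^2=\|[\Delta,\bar\lambda_d]\|^2\ge2(y_b-y_s)^2\left(|\Delta_{13}|^2+|\Delta_{23}|^2\right).
$$

The last bracket equals

$$
(\Delta^2)_{33}-\Delta_{33}^2=\sum_{i<j}|V_{ib}|^2|V_{jb}|^2(y_i^2-y_j^2)^2,
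$$

with $i,j$ running over $u,c,t$. Keeping the terms with $j=t$ gives

$$
\|[X_u,S]\|\ge\sqrt2\,y_b\,y_t^2\,\xi .
\tag{19}
$$

(ii) Split $X_u=X_0+X'$ and $S=S_0+S'$ into diagonal and off-diagonal parts. Since $[X_0,S_0]=0$, we have $[X_u,S]=[X',S]+[X_0,S']$. If a Hermitian matrix $H$ has spectrum in $[0,h]$, then $\|[H,Y]\|\le h\|Y\|$, as is clear in the eigenbasis of $H$. The spectra of $S$ and $X_0$ lie in $[0,y_b]$ and $[0,y_t^2]$. Thus

$$
\|[X_u,S]\|\le y_b\|X_u\|_{\rm off}+y_t^2\|S\|_{\rm off}.
\tag{20}
$$

(iii) The Araki–Yamagami inequality [13] states that $\big\||X|-|Y|\big\|\le\sqrt2\,\|X-Y\|$ for any square matrices $X,Y$. Take $X=X_d$, and let $Y$ be its diagonal part. Then $|Y|$ is diagonal, so

$$
\|S\|_{\rm off}\le\big\|S-|Y|\big\|\le\sqrt2\,\|X_d\|_{\rm off}.
\tag{21}
$$

Combining (19)–(21) proves (18).

The inequality is nearly optimal, however the flavor violation is divided between the two terms. Let $\hat b=(0,0,1)^T$, and let $\hat t$ be the top eigenvector of $\Delta$, with phase chosen so that $\hat b^\dagger\hat t=|V_{tb}|\equiv\cos\theta$. Take $G=I$ and $C^\dagger=R_\alpha$. Here $R_\alpha$ rotates $\hat b$ toward $\hat t$ by an angle $0\le\alpha\le\theta$ and fixes the direction orthogonal to both. Then

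$$
\|X_d\|_{\rm off}\le\|\bar\lambda_d(R_\alpha-I)\|\le\alpha\sqrt{y_b^2+y_s^2}.
$$

The projector on $R_\alpha^\dagger\hat t$ has squared off-diagonal norm at most $1-\cos^4(\theta-\alpha)\le2(\theta-\alpha)^2$. Therefore

$$
\|X_u\|_{\rm off}\le\sqrt2\,\big[y_t^2(\theta-\alpha)+y_c^2\big].
$$

For every $\alpha$, the left side of (18) is at most $\theta\sqrt{1+y_s^2/y_b^2}+y_c^2/y_t^2$. This exceeds $\xi$ by less than 3%.

The $\mu$–$e$ entries alone obey no comparable bound. Take $\lambda_u$ symmetric and neglect $\lambda_1$. The structures linear in the down-type Yukawa couplings are then $X_dX_u^n$ and $\bar\lambda_eX_u^n$.

Restrict $\bar\lambda_d$ to $\hat t^\perp$ and project its image on $\hat b^\perp$. Let $r_{1,2}$ and $l_{1,2}$ be the right and left singular vectors of this $2\times2$ map, and choose

$$
C^\dagger=(r_1,r_2,\hat t),\qquad G^\dagger=(l_1,l_2,\hat b).
\tag{22}
$$

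These matrices have the hierarchical texture assumed in Ref. [2]. By construction $(X_d)_{12}=(X_d)_{21}=0$. Moreover $X_u$ is block diagonal, and its light block has eigenvalues $y_u^2$ and $y_c^2$. For $n\ge1$ it follows that

$$
|(X_u^n)_{12}|\le\tfrac12y_c^{2n},\qquad 
(X_dX_u^n)_{12}=(X_d)_{11}(X_u^n)_{12},
\tag{23}
$$

and similarly for the 21 entries. Also $|(X_d)_{11}|^2+|(X_d)_{22}|^2\le y_d^2+y_s^2<y_\mu^2$. The top Yukawa coupling has disappeared from $\mu\to e\gamma$ to all orders.

### 4.3 Phenomenological constraints from FCNC processes

We begin with $D^0$–$\bar D^0$ mixing. The phase of $W_{11}^*W_{22}$ is unknown, so we use limits on the moduli only. The analyses of Ref. [14] include QCD running and take one operator at a time. Rounded conservatively, their limits are $|z_4|<6\times10^{-8}\ {\rm TeV}^{-2}$ and $|z_5|<5\times10^{-7}\ {\rm TeV}^{-2}$. Equations (7) and (8) then give, for $a<1$,

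$$
\Lambda\gtrsim6\times10^3\ {\rm TeV}\,\sqrt{|c_2|(1-a^2)},\qquad 
\Lambda\gtrsim2\times10^3\ {\rm TeV}\,\sqrt{|c_1|(1-a^2)} .
\tag{24}
$$

These bounds hold for all $C$ and $G$, barring a cancellation between $c_1$ and $c_2$. Reaching $\Lambda=10$ TeV would require $|c_2W_{11}W_{22}|\lesssim3\times10^{-6}$.

The matrix $W$ can remove the $D$-mixing amplitude only if $a\ge1$. Even then the kaon constraint remains. The normalization in (11) is

$$
k_+=\frac{\kappa_+}{3|V_{us}|^{10}N^2}=1.64\times10^{-3}\ {\rm TeV}^4,\qquad 
N=\frac{\sqrt2\,G_F\alpha_{\rm em}}{\pi\sin^2\theta_W}=0.178\ {\rm TeV}^{-2},
$$

with $\kappa_+=5.17\times10^{-11}$, $k_L/k_+=4.3$ and $|\delta|\simeq1.3\times10^{-5}\ {\rm TeV}^{-2}$ [15]. In this equation $G_F$ is the Fermi constant.

NA62 measures $\mathcal B_+=(9.6^{+1.9}_{-1.8})\times10^{-11}$ [16]. Taking the two-standard-deviation limit $\mathcal B_+<13.4\times10^{-11}$ in (14) gives $|w|<2.93\times10^{-4}\ {\rm TeV}^{-2}$, or

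$$
\Lambda>58\ {\rm TeV}\,\sqrt{|c_3|}.
\tag{25}
$$

This allows $A_0$ to take any value. If $\mathcal B_+^0$ has its SM value, $(7.86\pm0.61)\times10^{-11}$ [17], the bound rises to about 72 TeV.

Neglecting $r$, Eq. (13) also gives a relation with no free parameter:

$$
\mathcal B_L-\mathcal B_L^0=\frac{k_L}{2k_+}\,(\mathcal B_+-\mathcal B_+^0)\simeq2.2\,(\mathcal B_+-\mathcal B_+^0).
\tag{26}
$$

By (10), the $s\to d$, $b\to d$ and $b\to s$ amplitudes all have the same norm. The same $w$ therefore fixes the relative excess in $b\to q\nu\bar\nu$ to be $w^2/(3N^2|V_{tb}V_{tq}|^2X_t^2)$, where $X_t\simeq1.46$ is the SM loop function. Given (25), this is below one percent.

The operators $\mathcal O_{3}$–$\mathcal O_6$ also induce charged-lepton modes whose rates depend on $C$ and $G$. These can only add constraints, and we do not claim that (25) is the strongest bound obtainable from all data.

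Finally we consider the dipoles. Neglecting final-state masses,

$$
\mathcal B(\ell_i\to\ell_j\gamma)=\frac{k_i}{\Lambda^4}\left(|K_{ij}|^2+|K_{ji}|^2\right),\qquad k_i=\frac{m_i^3v^2}{4\pi\Gamma_i},
\tag{27}
$$

with $k_\tau=6.0\times10^3\ {\rm TeV}^4$ and $k_\mu=9.5\times10^6\ {\rm TeV}^4$.

Let $\mathcal B_\gamma$ be the sum of the three radiative branching ratios. For particular coefficients the terms of (16) may interfere destructively. We therefore consider the average $\bar{\mathcal B}_\gamma$ over their relative signs, which at least one choice of signs attains or exceeds. Since $k_\mu>k_\tau$ and $k_\mu y_\mu^2>k_\tau y_\tau^2$,

$$
\bar{\mathcal B}_\gamma\ge\frac{k_\tau}{\Lambda^4}\Big(|c_d|^2\|X_d\|_{\rm off}^2+\tfrac12|c_u|^2y_\tau^2\|X_u\|^2_{\rm off}\Big)
\ge\frac{k_\tau\,\xi^2}{\Lambda^4}\left[\frac1{|c_d|^2y_b^2}+\frac1{|c_u|^2y_\tau^2y_t^4}\right]^{-1}.
\tag{28}
$$

The second step follows from (18) and the Cauchy–Schwarz inequality. Further terms in $K$ only increase the average.

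At the weak scale we take $y_t=0.93$, $y_c=3.4\times10^{-3}$, $y_b=0.016$, $y_s/y_b=0.02$, $y_\tau=0.010$ and $\sqrt{1-|V_{tb}|^2}=0.042$. Then $\xi=0.041$, and for $|c_d|=|c_u|=1$,

$$
\bar{\mathcal B}_\gamma\ \ge\ 5.8\times10^{-8}\left(\frac{10\ {\rm TeV}}{\Lambda}\right)^4 .
\tag{29}
$$

The present limits are $4.2\times10^{-8}$ for $\tau\to\mu\gamma$, $3.3\times10^{-8}$ for $\tau\to e\gamma$ and $1.5\times10^{-13}$ for $\mu\to e\gamma$ [18]. Requiring them to hold for every choice of signs gives $\Lambda\gtrsim9$ TeV for all $C$ and $G$.

By contrast, at the point (22) each structure with unit coefficient gives

$$
\mathcal B(\mu\to e\gamma)\le1.2\times10^{-14}\left(\frac{10\ {\rm TeV}}{\Lambda}\right)^4 .
\tag{30}
$$

This is two orders of magnitude below the minimum estimated in Ref. [2].

## 5 Conclusions

We have studied which consequences of MFV in $SU(5)$ are independent of the quark–lepton mixing matrices. The operator list (3), the identities (10), and the inequalities (7), (15) and (18) are exact. Turning them into bounds on $\Lambda$ uses the usual MFV assumption that allowed coefficients are of order one. A loop factor $1/16\pi^2$ would lower each scale by $4\pi$. Our findings are the following.

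- Ordinary MFV is not recovered in the quark sector when the down-type and neutrino Yukawa couplings are small. With the symmetric up-type matrix of Refs. [2, 3], $D$ mixing requires $\Lambda\gtrsim(2\text{–}6)\times10^3$ TeV for every $C$ and $G$. No choice of $W$ can remove the effect unless $\|\lambda_u-\lambda_u^T\|\ge\sqrt2\,(y_c-y_u)$.

- Precise relations among different transitions do exist. The operator $\mathcal O_3$, which every flavor symmetry commuting with $SU(5)$ allows, raises the two $K\to\pi\nu\bar\nu$ rates in a fixed ratio. It requires $\Lambda>58$ TeV whatever the mixing matrices and the other leading coefficients.

- If the dynamics generates only bilinears, $\mu\to e\gamma$ can be hidden by a choice of mixing, but the sum of the radiative decays cannot. For $\Lambda\lesssim10$ TeV and unit coefficients, the sign-averaged sum of $\tau\to\mu\gamma$ and $\tau\to e\gamma$ must lie within a factor of about 1.3 of the present limits, or above them. A modest improvement in these searches will test that range.

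## References

[1] R. S. Chivukula and H. Georgi, Phys. Lett. B 188, 99 (1987); L. J. Hall and L. Randall, Phys. Rev. Lett. 65, 2939 (1990); G. D'Ambrosio, G. F. Giudice, G. Isidori and A. Strumia, hep-ph/0207036.

[2] B. Grinstein, V. Cirigliano, G. Isidori and M. B. Wise, hep-ph/0608123.

[3] R. Barbieri and F. Senia, arXiv:1506.09201.

[4] L. Darmé, A. Deandrea and F. Mahmoudi, arXiv:2307.09595.

[5] S. Antusch, A. Greljo, B. A. Stefanek and A. E. Thomsen, arXiv:2311.09288.

[6] A. Greljo, A. Palavrić and B. A. Stefanek, arXiv:2512.04159.

[7] A. D. Smirnov, Mod. Phys. Lett. A 33, 1850019 (2018); H. Gedeonová and M. Hudec, arXiv:2210.00347.

[8] B. Grzadkowski, M. Iskrzyński, M. Misiak and J. Rosiek, arXiv:1008.4884.

[9] T. Feldmann and T. Mannel, arXiv:0801.1802; A. L. Kagan, G. Perez, T. Volansky and J. Zupan, arXiv:0903.1794.

[10] Y. Grossman and Y. Nir, Phys. Lett. B 398, 163 (1997); Y. Grossman, G. Isidori and H. Murayama, hep-ph/0311353.

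[11] R. Barbieri and L. J. Hall, Phys. Lett. B 338, 212 (1994).

[12] K. Blum, Y. Grossman, Y. Nir and G. Perez, Phys. Rev. Lett. 102, 211802 (2009); O. Gedalia, L. Mannelli and G. Perez, arXiv:1002.0778.

[13] H. Araki and S. Yamagami, Commun. Math. Phys. 81, 89 (1981).

[14] M. Bona et al. (UTfit), arXiv:0707.0636; O. Gedalia, Y. Grossman, Y. Nir and G. Perez, arXiv:0906.1879.

[15] F. Mescia and C. Smith, arXiv:0705.2025; G. Buchalla and A. J. Buras, hep-ph/9901288.

[16] NA62 Collaboration, arXiv:2607.16413; X. Chang, for NA62, arXiv:2604.12649.

[17] G. D'Ambrosio, A. M. Iyer, F. Mahmoudi and S. Neshatpour, arXiv:2206.14748.

[18] Belle Collaboration, arXiv:2103.12994; BaBar Collaboration, arXiv:0908.2381; MEG II Collaboration, arXiv:2504.15711.
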